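\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ass}{Assumption}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\p{\partial}
\def\la{\langle}
\def\ra{\rangle}
\def\e{\varepsilon}
\def\R{\mathbb{R}}
\def\mS{\mathbb{S}}
\def\cA{\mathcal{A}}
\def\cI{\mathcal{I}^+}
\def\cL{\mathcal{L}}
\def\cQ{\mathcal{Q}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\Div{\operatorname{div}}

\begin{document}

\title[The Cauchy problem at null-infinity for CMC hypersurfaces]{The Cauchy problem at null-infinity for spacelike constant mean curvature hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the germs of spacelike constant mean curvature (CMC) hypersurfaces which are regular at the future null-infinity of Schwarzschild spacetime. Such a hypersurface is real analytic there as soon as it is $C^{3,1}$, and the germs along a whole cut are parametrized by $\R^4\times C^\omega(\mS^2)$. More generally, in any spacetime of dimension $n+1$ with smooth null-infinity, a CMC hypersurface with a given smooth cut is determined by the Taylor series, at a single point, of the free coefficient in its expansion. If the spacetime and the cut are analytic, the free coefficients which occur are exactly the analytic functions. In analytic spacetimes, $C^{n,1}$ regularity at null-infinity forces analyticity when $n$ is odd, and this fails for every even $n$.
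\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Cauchy problem for spacelike constant mean curvature (CMC) hypersurfaces with data on the future null-infinity $\cI$. We ask which data are attained, and whether they determine the hypersurface. The mean curvature is positive, and by scaling we take it to be $1$.

The spherically symmetric examples in Schwarzschild spacetime were described by Lee and Lee \cite{LL}. CMC hypersurfaces asymptotic to a cut of $\cI$ were constructed by Treibergs \cite{Tr} and Stumbles \cite{St} in or near Minkowski spacetime, and by Andersson and Iriondo \cite{AI} in asymptotically Schwarzschild spacetimes. Near any smooth cut in Schwarzschild spacetime, Tam \cite{Tam} constructed one which is Lipschitz up to $\cI$.

Our starting point is the work of Li, Shi and Tam \cite{LST}. Let $v$ be the retarded time and $s=r^{-1}$. Write the hypersurface as $v=-P(y,s)$ with $y\in\mS^2$, and call $f=P(\cdot,0)$ the {\it cut}. By \cite[Theorem 1.1]{LST}, if $P$ is $C^4$ up to $s=0$, then $f$ fixes the first three $s$-derivatives of $P$ there, does not in general fix the fourth, and obeys a compatibility condition. If $P$ is $C^\infty$, then $f$ and $P_{ssss}(\cdot,0)$ fix its Taylor series. This leaves open which cuts are compatible \cite[Remark 3.4]{LST}, which functions occur as $P_{ssss}(\cdot,0)$, and whether the Taylor series determines $P$.

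Let $U\subset\mS^2$ be open and connected. A {\it solution over $U$} is a function $P$, continuous near $U\times\{0\}$ in $\{s\ge0\}$ and smooth for $s>0$, whose graph is spacelike with mean curvature $1$. Solutions which agree near $U\times\{0\}$ are identified. Let $\Delta$ be the Laplacian of $\mS^2$.

\begin{thm}\label{t-1}
In Schwarzschild spacetime of mass $m\ge0$ the following hold.
\begin{enumerate}
\item[(i)] For a solution $P$ over $U$ with cut $f$, these are equivalent:
\begin{enumerate}
\item[(a)] $P$ is locally $C^{3,1}$ up to $s=0$;
\item[(b)] $\Delta(\Delta+2)f=0$ in the sense of distributions;
\item[(c)] $P$ is real analytic up to $s=0$.
\end{enumerate}
\item[(ii)] The map $P\mapsto(f,P_{ssss}(\cdot,0))$ is a bijection from these solutions onto the pairs $(f,\varphi)$ of real analytic functions on $U$ with $\Delta(\Delta+2)f=0$.
\end{enumerate}
In particular, for $U=\mS^2$ the cut is $f=a_0+\mathbf a\cdot y$, and these solutions are parametrized by $\R^4\times C^\omega(\mS^2)$.
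\end{thm}

The same holds in Kerr--Newman spacetime (Remark \ref{r-Kerr}). We deduce the theorem from results on an arbitrary spacetime of dimension $n+1\ge3$ with smooth null-infinity $U\times\R$ and unphysical metric $\bar g$. The setting is described in \S\ref{ss-setting}; no symmetry or field equation is required.

\begin{thm}\label{t-2}
Let $f\in C^\infty(U)$.
\begin{enumerate}
\item[(i)] Every solution with cut $f$ has an expansion
\begin{equation}\label{e-exp}
P=f+\sum_{k=1}^np_ks^k+\kappa s^{n+1}\log s+qs^{n+1}+O(s^{n+\frac32}),
\end{equation}
where $p_k$ and $\kappa=\kappa[f]$ are differential expressions in $f$, and $q\in C^\infty(U)$. We call $q$ the free coefficient.
\item[(ii)] Two solutions with cut $f$ coincide if their free coefficients have the same Taylor series at one point. This is the case if the free coefficients agree on a set of positive measure.
\item[(iii)] If $U$ is compact, the free coefficients of the solutions with cut $f$ are dense in $C^\infty(U)$.
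\item[(iv)] Suppose $\bar g$ and $f$ are real analytic. Then $q$ is the free coefficient of a solution with cut $f$ if and only if $q$ is real analytic. Every such solution is locally of the form
$$P=f+s\,\mathcal P(y,s,s^n\log s)$$
with $\mathcal P$ a convergent power series. If $\kappa\equiv0$, the last variable does not occur.
\end{enumerate}
\end{thm}

\begin{thm}\label{t-3}
Let $n$ be odd and $\bar g$ real analytic. Then every solution which is locally $C^{n,1}$ up to $s=0$ is real analytic up to $s=0$. For every even $n$ there is an analytic $\bar g$ for which this is false.
\end{thm}

The class $C^{n,1}$ is optimal. Indeed, by Theorem \ref{t-2}(i) and (iii), every smooth function on a compact $U$ is the cut of a solution which is $C^{n,\alpha}$ for all $\alpha<1$. For cuts which are not analytic, we do not describe the set of free coefficients beyond (ii) and (iii).

The expansion \eqref{e-exp} and the computation of $\kappa$ are preparatory. Related obstructions to the smoothness of hyperboloidal data were found by Andersson and Chru\'sciel \cite{AC}. Part (iv) is a Lorentzian counterpart of the theorem of Han and Jiang \cite{HJ} on minimal graphs in hyperbolic space. They treat a class of quasilinear equations under a priori bounds like those which we prove in Lemma \ref{l-scaled}. We give a direct proof, using the parameter trick of \cite{An,EPS} and the Fuchsian methods of \cite{KL,GT}. Unique continuation from an open subset of conformal infinity goes back to Mazzeo \cite{Ma}. To continue from a single point, we remove the singularity of the equation by adding variables, as in Weinstein's axially symmetric potential theory \cite{We}.

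Section 2 contains the equation and its formal solutions. In Section 3 we pass from continuity to the expansion \eqref{e-exp}. Section 4 treats the Cauchy problem. In Section 5 we compute the compatibility condition, finish the proofs of Theorems \ref{t-1} and \ref{t-3}, and give applications.

\section{Preliminary}

We write $x=(y,s)$, so that $x^n=s$. The indices $A,B$ run from $1$ to $n-1$, the indices $i,j$ from $1$ to $n$, and $a,b$ over all spacetime coordinates. The derivative in $x$ is $D$, and $I$ is a multi-index. Estimates are meant to hold near each point of $U\times\{0\}$. We denote by $\cA^\gamma$ the functions $w$, smooth for $s>0$, with $(s\p_s)^j\p_y^Iw=O(s^\gamma)$ for all $j$ and $I$.

\subsection{Conformal compactification}\label{ss-setting}

Let $U$ be a connected manifold without boundary of dimension $n-1\ge1$.

\begin{ass}
The spacetime metric is $s^{-2}\bar g$, where $\bar g=\la\cdot,\cdot\ra$ is a smooth time-oriented Lorentz metric near $\cI=\{s=0\}$ in $\{(y,s,v)\in U\times[0,\infty)\times\R\}$. On $\cI$ we have $\bar\nabla s=\p_v$, and this vector is future directed.
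\end{ass}

Thus $\cI$ is null, and $v$ is the flow parameter of its normal. When we call $\bar g$ analytic, we mean real analytic up to and including $s=0$. Schwarzschild spacetime is the case
\begin{equation}\label{e-Sch}
\bar g=-s^2(1-2ms)dv^2+2\,dv\,ds+\sigma,
\end{equation}
with $\sigma$ the round metric. Solutions over $U$ are defined as in the introduction, with the convention that $-\bar\nabla(v+P)$ is future directed along the graph $\Sigma=\{v+P=0\}$. This is automatic when $\p_v$ is timelike for $s>0$, as in \eqref{e-Sch}.

\subsection{Mean curvature equation}

Suppose $-\bar\nabla F$ is future directed and timelike, and put $L=-\la dF,dF\ra$. The future unit normal of the level sets of $F$ for $s^{-2}\bar g$ is $-sL^{-1/2}\bar\nabla F$. Taking its divergence, their mean curvature $H$ is given by
\begin{equation}\label{e-H}
\begin{split}
nH&=nL^{-\frac12}\la ds,dF\ra-s\Div_{\bar g}(L^{-\frac12}\bar\nabla F)\\
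&=L^{-\frac12}\Big(n\la ds,dF\ra-s\Box_{\bar g}F+\frac{s}{2L}\la dL,dF\ra\Big).
\end{split}
\end{equation}
With $\Pi^{ab}=\bar g^{ab}+L^{-1}F^aF^b$ this becomes
$$
nL^{\frac12}(1-H)=s\Pi^{ab}\bar\nabla_a\bar\nabla_bF+n\big(L^{\frac12}-\la ds,dF\ra\big).
$$
For $F=v+P$, the matrix $(\Pi^{ij})$ is the inverse of the metric induced by $\bar g$ on $\Sigma$. Dividing by $\Pi^{ss}$, we write $H=1$ as
\begin{equation}\label{e-Q}
\cQ(P):=s\,a^{ij}(x,P,DP)P_{ij}+b(x,P,DP)=0,\qquad a^{ss}=1.
\end{equation}
The matrix $(a^{ij})$ is positive definite. Where $L>0$, the functions $a^{ij}$ and $b$ are smooth up to $s=0$, and they are analytic if $\bar g$ is.

Given $f$, put
$$p_1=-\tfrac12\big(1+\la dv+df,dv+df\ra\big),\qquad P^\flat=f+p_1s,$$
the inner product being taken at $(y,0,-f(y))$.

\begin{lma}\label{l-jet}
At the $1$-jet of $P^\flat$ at a point of $\{s=0\}$ we have $L=1$, $\Pi^{ss}=1$ and
$$
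b=0,\qquad \frac{\p b}{\p P_j}=-na^{sj},\qquad a^{AB}-a^{sA}a^{sB}=\bar g^{AB}.
$$
\end{lma}

\begin{proof}
On $\cI$ we have $\bar g^{sj}=0$ and $\bar g^{sv}=1$. Hence $F^s=1$, $b=n(L^{1/2}-1)/\Pi^{ss}$ and $L=-2P_s-\la dv+df,dv+df\ra$. At the given jet $L=1$, so $\Pi^{sj}=F^j$. Since $\p L/\p P_j=-2F^j$, the identities follow.
\end{proof}

We will use two consequences. First, if $P\in P^\flat+\cA^2$ and $w\in\cA^\gamma$ with $\gamma>1$, Taylor's formula gives
\begin{equation}\label{e-key}
\cQ(P+w)-\cQ(P)-(sw_{ss}-nw_s)\in\cA^{\min(\gamma,2\gamma-2)}.
\end{equation}
Indeed, the left side is a combination of $w$, $w_A$, $sw_s$, $sw_{sA}$, $sw_{AB}$ and $w_s^2$ with coefficients in $\cA^0$.

Second, let $P$ have bounded second derivatives and the same $1$-jet as $P^\flat$ on $\{s=0\}$. The linearization of $\cQ$ at $P$ has the form
\begin{equation}\label{e-lin}
\cL=s\alpha^{ij}\p_i\p_j+\beta^j\p_j+c,\qquad\alpha^{ss}=1,
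\end{equation}
with $\beta^j=-n\alpha^{sj}$ at $s=0$. Define {\it adapted coordinates} $(\tilde y,s)$ by $y^A=\tilde y^A+s\alpha^{sA}(\tilde y,0)$. This change fixes the boundary and preserves each $\cA^\gamma$. In these coordinates $\cL$ still has the form \eqref{e-lin}, and
\begin{equation}\label{e-adapted}
\alpha^{sA}=\beta^A=0,\qquad\beta^s=-n,\qquad\alpha^{AB}=\bar g^{AB}\qquad\text{at }s=0.
\end{equation}

\subsection{Formal solutions}

Insert $\sum p_ks^k$ into $\cQ$, with $p_0=f$ and $p_1$ as above. By Lemma \ref{l-jet}, for $k\ge1$ the coefficient of $s^k$ is
\begin{equation}\label{e-rec}
(k+1)(k-n)p_{k+1}+R_k,
\end{equation}
where $R_k$ is a function of $y$ and of the $\p_y^Ip_j$ with $j\le k$ and $j+|I|\le k+1$. Setting \eqref{e-rec} equal to zero for $k<n$ defines $p_2,\dots,p_n$, and $p_k$ is of order at most $k$ in $f$. Put
$$
\kappa[f]=-\frac{R_n}{n+1},\qquad P^{(n)}=\sum_{k=0}^np_ks^k,\qquad P^\sharp=P^{(n)}+\kappa s^{n+1}\log s.
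$$
Then
\begin{equation}\label{e-kappa}
\cQ(P^{(n)})=-(n+1)\kappa s^n+O(s^{n+1}).
\end{equation}
The operator $s\p_s^2-n\p_s$ kills $s^{n+1}$ and sends $s^{n+1}\log s$ to $(n+1)s^n$. So by \eqref{e-key},
\begin{equation}\label{e-sharp}
\cQ(P^\sharp+qs^{n+1})\in\cA^{n+\frac12}\qquad\text{for every }q\in C^\infty(U).
\end{equation}

\begin{lma}\label{l-elliptic}
If $n=2l-1$, there is a constant $c_n\ne0$ such that
$$
\kappa[f]=c_n\,\bar g^{A_1B_1}\cdots\bar g^{A_lB_l}\,\p_{A_1}\p_{B_1}\cdots\p_{A_l}\p_{B_l}f+\kappa'(y,f,\dots,\p^nf).
$$
Here $(\bar g^{AB})$ is evaluated at $(y,0,-f)$ and is positive definite. The function $\kappa'$ is smooth, and analytic if $\bar g$ is.
\end{lma}

\begin{proof}
Vary $f$ in the direction $\dot f$. By \eqref{e-kappa}, $\cL\dot P^{(n)}=-(n+1)\dot\kappa s^n+O(s^{n+1})$, where $\cL$ is the linearization at $P^{(n)}$. Let $\sum\pi_ks^k$ be the Taylor series of $\dot P^{(n)}$ in adapted coordinates, so that $\pi_0=\dot f$, and put $\pi_{-1}=0$. By \eqref{e-adapted}, for $0\le k\le n$,
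$$
(k+1)(k-n)\pi_{k+1}+\bar g^{AB}\p_A\p_B\pi_{k-1}+\dots=-(n+1)\dot\kappa\,\delta_{kn},
$$
where the dots involve only $\p_y^I\pi_j$ with $j+|I|\le k$. By induction $\pi_k$ is of order at most $k$ in $\dot f$ for $k\le n$. The equations with $k=1,3,\dots,n$ then show that the principal part of $\dot\kappa$ is that of $c_n(\bar g^{AB}\p_A\p_B)^l\dot f$, with $c_n\neq0$. This computes the derivatives of $\kappa$ with respect to $\p^{n+1}f$ at every jet, which proves the formula. Positivity follows from Lemma \ref{l-jet}.
\end{proof}

\section{Behaviors of solutions at future null-infinity}

In this section we prove Theorem \ref{t-2}(i), starting from the continuity of $P$ alone. We work in a chart centered at an arbitrary point of $U$.

\subsection{Barriers and scaled estimates}

\begin{lma}\label{l-barrier}
If $P$ is a solution whose cut $f$ is $C^2$, then $P=P^\flat+O(s^2)$.
\end{lma}

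\begin{proof}
Fix a small $\rho>0$. For $|z|\le\rho$ let
$$\phi^\pm(y)=f(z)+df_z(y-z)\pm M|y-z|^2,$$
with $M$ so large that $\pm(\phi^\pm-f)\ge|y-z|^2$ for $|y|\le3\rho$. Let $u^\pm$ solve $\la du,du\ra=0$ with $u^\pm=v+\phi^\pm$ on $\cI$. There the equation reads
\begin{equation}\label{e-eik}
2u_s^\pm=-\la dv+d\phi^\pm,dv+d\phi^\pm\ra,
\end{equation}
so the problem is non-characteristic. Hence $u^\pm$ is defined on a fixed neighborhood of the cut over $\{|y|\le3\rho\}$, and it depends continuously on $z$ together with all its derivatives. For a constant $K>0$ put
$$
\lambda=(1+Ks)^{\mp1},\qquad F^\pm=u^\pm-\frac12\int_0^s\lambda,\qquad \e=s(1+\lambda),\qquad\theta=\frac{Ks}{1+Ks}.
$$

We first compute the mean curvature $H^\pm$ of the level sets of $F=F^\pm$ where $\e$ is small. The constants will not depend on $K$ or $z$. The function $\omega=\la ds,ds\ra$ is divisible by $s$, so $\omega$ and $\la d\omega,ds\ra$ are $O(s)$. We have $L=\lambda E$ with $E=\la du^\pm,ds\ra-\frac14\lambda\omega=1+O(\e)$. So $-\bar\nabla F$ is timelike, and it is future directed because this holds at $s=0$. Using $|s\lambda'|\le\lambda$ we get
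$$
\la ds,dF\ra=1+O(\e),\qquad s\Box_{\bar g}F=O(\e),\qquad s\la dE,dF\ra=O(\e).
$$
Since $s\lambda'/\lambda=\mp\theta$, formula \eqref{e-H} gives
$$
H^\pm=(1-\theta)^{\mp\frac12}\Big(1\mp\frac\theta{2n}+O(\e)\Big).
$$
Now $(1-\theta)^{1/2}\le1-\theta/2$ and $n\ge2$. So $\pm(H^\pm-1)>0$ whenever the error $O(\e)$ is less than $\theta/4$ in size. If $Ks\le1$, then $\e\le3s$ and $\theta\ge Ks/2$. If $Ks\ge1$, then $\theta\ge1/2$. Thus there are $K_0,\e_0>0$ such that
\begin{equation}\label{e-strict}
H^-<1<H^+\qquad\text{if }K\ge K_0\text{ and }0<\e\le\e_0.
\end{equation}

Let $\Sigma_\delta$ be the part of the closed graph over $\{|y|\le2\rho,\ 0\le s\le\delta\}$. We claim that $F^-\le0\le F^+$ on $\Sigma_\delta$ for a small $\delta$ and suitable values of $K$, all independent of $z$. At an interior maximum of $F^-$ the graph touches a level set from the past, so $1\le H^-$. At an interior minimum of $F^+$ we get $1\ge H^+$. By \eqref{e-strict} it suffices to arrange that $K\ge K_0$, that $\e\le\e_0$, and that the claim holds on $\p\Sigma_\delta$. At $s=0$ it holds because $F^\pm=\phi^\pm-f$.

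For $F^-$ take $K=\e_0/(2\delta^2)$. If $\delta$ is small, then $K\ge K_0$ and $\e\le2\delta+\e_0/2\le\e_0$. By continuity, for small $\delta$ we also have $u^-<\e_0/8$ on $\Sigma_\delta$, and $u^-<0$ where $|y|=2\rho$. Since $\frac12\int_0^\delta\lambda\ge\e_0/8$, we get $F^-\le0$ on $\p\Sigma_\delta$.

For $F^+$ we show first that $u^+>0$ on $\Sigma_\delta\cap\{s>0\}$. Start at a point of $\Sigma$ with $|y|<\frac52\rho$ and $0<s<2\delta$, and follow the future null field $-\bar\nabla u^+$. For small $\delta$ the curve reaches $\cI$ over $\{|y|\le3\rho\}$, and $u^+$ is constant on it. As $\Sigma$ is spacelike, $v+P$ has positive derivative at each of its zeros on the curve. So $v+f\ge0$ at the end point, whence $u^+\ge0$. Moreover $u^+|_\Sigma$ has no critical point, because $du^+$ is null and nonzero. Therefore $u^+>0$.

By compactness, $u^+\ge\eta>0$ on the parts $s=\delta$ and $|y|=2\rho$ of $\p\Sigma_\delta$, uniformly in $z$. Choose $K\ge K_0$ with $\frac12\int_0^\delta\lambda=\frac1{2K}\log(1+K\delta)<\eta$. Since here $\e\le2\delta\le\e_0$, the claim follows.

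Finally evaluate $F^-\le0\le F^+$ at $y=z$. This gives first $P(z,s)=f(z)+O(s)$. Then by \eqref{e-eik} both $F^+$ and $F^-$ equal $P^\flat(z,s)-P(z,s)+O(s^2)$ there, which proves the lemma.
\end{proof}

We next use the small perturbation theorem of Savin \cite[Theorem 1.1]{Sa}. Let $G(D^2u,Du,u,\xi)$ be degenerate elliptic with $G(0,0,0,\xi)=0$. Suppose $G$ is uniformly elliptic and bounded in $C^2$ where $|D^2u|,|Du|,|u|\le\delta$. Then a viscosity solution on a ball, whose supremum norm is small in terms of these data, has $C^{2,\alpha}$ norm at most $\delta$ on the ball of half the radius.

\begin{lma}\label{l-scaled}
If $P$ is a solution with smooth cut, then $w=P-P^\flat$ satisfies $|D^kw|\le C_ks^{2-k}$ for all $k\ge0$.
\end{lma}

\begin{proof}
On the ball $|\xi-(0,1)|<\frac12$ put $\tilde w(\xi)=\tau^{-1}w((z,0)+\tau\xi)$. Then $\tilde w=O(\tau)$ by Lemma \ref{l-barrier}, and
$$\xi^na^{ij}(\tilde w_{ij}+\tau P^\flat_{ij})+b=0,$$
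with $a^{ij}$ and $b$ evaluated at $((z,0)+\tau\xi,P^\flat+\tau\tilde w,DP^\flat+D\tilde w)$. This equation depends smoothly on $(z,\tau)$ down to $\tau=0$. For $\tau=0$ it is solved by $0$, and its linearization is uniformly elliptic with no zero order term. By the implicit function theorem it has, for small $\tau$, a solution $\tilde w_0$ with zero boundary values which is $O(\tau)$ in every $C^k$.

Write the equation in terms of $u=\tilde w-\tilde w_0$, and multiply it by a cut-off function of $(u,Du)$ which has small support and equals $1$ near $0$. Savin's theorem applies for small $\tau$, and shows that $u$ is small in $C^{2,\alpha}$ on a smaller ball. There $u$ solves a homogeneous, uniformly elliptic linear equation. Schauder estimates now give $D^ku=O(\tau)$ at the center. Scaling back proves the lemma.
\end{proof}

\subsection{Tangential regularity}

Let $\Omega$ be the half ball $\{|x|<\rho,\ s>0\}$ or, for compact $U$, the collar $U\times(0,\rho)$. Let $C^k_\gamma$ be the space of functions on $\Omega$ with finite norm
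$$
\sup_{x=(y,s)\in\Omega}s^{-\gamma}\big\|\xi\mapsto w(x+s\xi)\big\|_{C^{k,1/2}(\{|\xi|<1/2,\ x+s\xi\in\Omega\})}.
$$
Put $\cY=C^0_{1/2}$, and let $\cX$ consist of the functions in $C^2_{3/2}$ which vanish on $\p\Omega$.

\begin{lma}\label{l-iso}
Suppose $f$ is smooth and $|D^k(P-P^\flat)|\le Cs^{2-k}$ for $k\le3$. For small $\rho$, the linearization $\cL:\cX\to\cY$ of $\cQ$ at $P$ is invertible, and its inverse is bounded independently of $\rho$.
\end{lma}

\begin{proof}
We have $\beta^s=-n+O(s)$ and $c=O(1)$. So $\cL s<0$ and $\cL s^{3/2}\le-s^{1/2}$ for small $\rho$. By the first inequality the maximum principle applies to $w/s$, and so $\cL$ is injective. Given $h\in\cY$, solve $\cL w=h$ on $\Omega\cap\{s>\e\}$ with zero boundary values. By the second inequality, $|w|\le\|h\|_{\cY}s^{3/2}$. Apply the interior and boundary Schauder estimates on the rescaled balls, and let $\e\to0$.
\end{proof}

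\begin{lma}\label{l-tangential}
If $P$ is a solution with smooth cut, then $w=P-P^\flat\in\cA^{3/2}$. If $\bar g$ and $f$ are analytic, then $w$ extends holomorphically in $y$ to a complex neighborhood of $0$ which is independent of $s$, and satisfies the same estimates there.
\end{lma}

\begin{proof}
Let $\Omega$ be a small half ball, and let $\chi\in C_c^\infty(\{|x|<\rho\})$ equal $1$ for $|x|\le\rho/2$. For small $\mu\in\R^{n-1}$, the map $T_\mu(y,s)=(y+\chi(x)\mu,s)$ is a diffeomorphism of $\Omega$. Put
$$\mathcal N(\mu,W)=\cQ(P^\flat+W\circ T_\mu^{-1})\circ T_\mu.$$
By the chain rule, and because $\cQ(P^\flat)$ vanishes at $s=0$,
$$
\mathcal N(\mu,W)=s\hat a^{ij}W_{ij}+\hat b^jW_j+\hat cW+s\hat e,
$$
where the coefficients are smooth functions of $(\mu,x,W,DW)$ up to $s=0$. Smooth functions act smoothly on the Banach algebra $C^0_0$, and $\cY$ is a module over it. So $\mathcal N$ is a smooth map from a neighborhood of $(0,w)$ in $\R^{n-1}\times(w+\cX)$ to $\cY$. In the analytic case the coefficients are holomorphic for small complex $\mu$ and for $(W,DW)$ near the values of $(w,Dw)$, provided $\rho$ is small. Then $\mathcal N$ is holomorphic on the complexified spaces.

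By Lemma \ref{l-iso} and the implicit function theorem, the zeros of $\mathcal N$ near $(0,w)$ form a smooth, respectively holomorphic, family $W(\mu)$. On the other hand $\mathcal N(\mu,w\circ T_\mu)=0$. Also $w\circ T_\mu\to w$ in $C^2_{3/2}$ as $\mu\to0$, since by Lemma \ref{l-scaled} the region $s<\e$ contributes only $O(\e^{1/2})$ to the norm. Hence $W(\mu)=w\circ T_\mu$, and in particular
$$w(\mu,s)=W(\mu)(0,s)\qquad\text{for }s<\rho/2.$$
This gives the holomorphic extension, and the bounds for $(s\p_s)^j\p_y^Iw$ with $j\le2$. Equation \eqref{e-Q} persists for complex $y$ by analytic continuation. It is solved for $sw_{ss}$, so the bounds for larger $j$ follow by induction.
\end{proof}

\subsection{The expansion}

\begin{prop}\label{p-exp}
If $P$ is a solution with smooth cut, there is $q\in C^\infty(U)$ with $P-P^\sharp-qs^{n+1}\in\cA^{n+3/2}$. If $\bar g$ and $f$ are analytic, so is $q$.
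\end{prop}

\begin{proof}
Let $w=P-P^\sharp$, which lies in $\cA^{3/2}$. Suppose $w\in\cA^\gamma$ with $\frac32\le\gamma\le n+1$. By \eqref{e-key} and \eqref{e-sharp},
\begin{equation}\label{e-ode}
(s^{-n}w_s)_s=s^{-n-1}(sw_{ss}-nw_s)\in\cA^{\gamma-n-\frac32}.
\end{equation}
If $\gamma<n+\frac12$, integrate \eqref{e-ode} from a fixed $s_0>0$, and then integrate $w_s$ from $0$. This gives $w\in\cA^{\gamma+1/2}$. After finitely many steps we may take $\gamma=n+\frac34$. Now \eqref{e-ode} is integrable at $s=0$, so $w-qs^{n+1}\in\cA^{\gamma+1/2}$ for a smooth $q$. Thus $w\in\cA^{n+1}$, and one more step gives the stated remainder. In the analytic case the argument applies for complex $y$, so $q=\lim s^{-n-1}w$ is a uniform limit of holomorphic functions.
\end{proof}

\section{The Cauchy problem at future null-infinity}

\subsection{Unique continuation from one point}

We use the strong unique continuation theorem of \cite{AKS}; see also \cite[Theorem 17.2.6]{Ho}. Suppose $\Phi\in W^{2,2}$ satisfies $|A^{kl}\Phi_{kl}|\le C(|\Phi|+|D\Phi|)$ on a ball, where $(A^{kl})$ is real, Lipschitz and uniformly elliptic. If $\Phi$ vanishes to infinite order at a point, then $\Phi=0$.

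\begin{proof}[Proof of Theorem \ref{t-2}(ii)]
Let $P^1,P^2$ be the solutions, and suppose $q^1-q^2$ vanishes to infinite order at $y=0$. For small $s$ the functions on the segment from $P^1$ to $P^2$ have spacelike graphs. Averaging the linearizations along it, we get $\cL w=0$ for $w=P^1-P^2$, with $\cL$ as in \eqref{e-lin}. We use adapted coordinates, so that \eqref{e-adapted} holds. By Proposition \ref{p-exp}, each coefficient of $\cL$ has the form
$$c_0(y)+c_1(y)s+c_2(y)s^2\log s\quad\text{modulo }\cA^2.$$
(The logarithm is needed only for $n=2$.) So modulo $\cA^{n+2}$, $\cL s^{n+1}$ is a combination of $s^{n+1}$ and $s^{n+2}\log s$. Also, for $h=h(y)$ and modulo $\cA^{n+2}$,
$$
\cL(hs^{n+2})\equiv(n+2)hs^{n+1},\qquad \cL(hs^{n+3}\log s)\equiv2(n+3)hs^{n+2}\log s.
$$
Hence there is $\zeta=s^{n+1}(1+h_1(y)s+h_2(y)s^2\log s)$ with $\cL\zeta\in\cA^{n+2}$.

Put $\phi=w/\zeta$, so that $\phi-(q^1-q^2)\in\cA^{1/2}$. Dividing $\cL(\zeta\phi)=0$ by $s\zeta$ gives
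\begin{equation}\label{e-phi}
s^{-n-2}(s^{n+2}\phi_s)_s=-2\alpha^{sA}\phi_{sA}-\alpha^{AB}\phi_{AB}+e^j\phi_j+e_0\phi,
\end{equation}
with $e^j,e_0\in\cA^0$ and $\alpha^{sA}\in\cA^1$. The right side lies in $\cA^{-1/2}$, so integration from $s=0$ gives $\phi_s\in\cA^{1/2}$. Then the right side lies in $\cA^0$, and so $\phi_s\in\cA^1$.

Now define $\Phi(y,z)=\phi(y,|z|)$ for $z\in\R^{n+3}$. By the last estimate, $\Phi$ is $C^{1,1}$ near the origin of $\R^{2n+2}$. The left side of \eqref{e-phi} is $\Delta_z\Phi$. Therefore
$$
\Big|\Delta_z\Phi+2\frac{\alpha^{sA}}{|z|}z^k\p_{z^k}\p_A\Phi+\alpha^{AB}\p_A\p_B\Phi\Big|\le C(|\Phi|+|D\Phi|).
$$
The coefficients on the left are Lipschitz because $\alpha^{sA}\in\cA^1$, and the operator is uniformly elliptic near the origin.

We claim that $\p_y^I\phi(0,s)$ and $\p_y^I\phi_s(0,s)$ are $O(s^k)$ for all $I$ and $k$. This is true for $k=0$. Suppose it is true for $k$. Apply $\p_y^I$ to \eqref{e-phi}, put $y=0$ and integrate, to get $\p_y^I\phi_s(0,s)=O(s^{k+1})$. Since $\p_y^I\phi(0,0)=\p^I(q^1-q^2)(0)=0$, the same bound holds for $\p_y^I\phi(0,s)$. This proves the claim.

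By Taylor's formula in $y$, $\Phi$ vanishes to infinite order at the origin. So $P^1=P^2$ near $(0,0)$. Near any point with $s>0$ where the $1$-jets of $P^1$ and $P^2$ agree, $w$ solves a linear elliptic equation with smooth coefficients. By unique continuation, the equality therefore spreads over the connected component of their common domain in $\{s>0\}$. For the last assertion, a smooth function vanishes to infinite order at each density point of its zero set.
\end{proof}

\subsection{Smooth cuts}\label{ss-smooth}

\begin{proof}[Proof of Theorem \ref{t-2}(iii)]
Fix $q\in C^\infty(U)$ and large integers $k,N$. Start from $\hat P=P^\sharp+qs^{n+1}$. If $\cQ(\hat P)\in\cA^\gamma$ with $\gamma>n$, two integrations from $s=0$ give $w\in\cA^{\gamma+1}$ with $sw_{ss}-nw_s=-\cQ(\hat P)$. Then $\cQ(\hat P+w)\in\cA^{\gamma+1}$ by \eqref{e-key}. So by \eqref{e-sharp}, finitely many corrections produce
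$$\hat P\in P^\sharp+qs^{n+1}+\cA^{n+\frac32}\qquad\text{with}\qquad\cQ(\hat P)\in\cA^{N+n+1}.$$

On the collar $U\times(0,\rho)$, let $\cX^k$ and $\cY^k$ consist of the functions whose $y$-derivatives of order at most $k$ lie in $\cX$ and $\cY$. Let $\cL$ be the linearization at $\hat P$. Its coefficients lie in $\cA^0$, so its iterated commutators with vector fields on $U$ are bounded from $\cX$ to $\cY$. Differentiate the truncated problems in the proof of Lemma \ref{l-iso} along such fields. By induction on $k$, the map $\cL^{-1}:\cY^k\to\cX^k$ is bounded independently of $\rho$.

The map $w\mapsto\cQ(\hat P+w)$ from the unit ball of $\cX^k$ to $\cY^k$ has second derivative bounded independently of small $\rho$, and its value at $0$ is $O(\rho^N)$. By the contraction principle it has a zero $w_\rho$ with $\|w_\rho\|_{\cX^k}=O(\rho^N)$. By interior regularity, $\hat P+w_\rho$ is a solution with cut $f$. Let $q_\rho$ be its free coefficient.

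Apply the iteration \eqref{e-ode} to $w_\rho$, with $\hat P$ in place of $P^\sharp$ and $s_0=\rho$. The number of steps depends only on $n$. By the list of terms after \eqref{e-key}, each step costs two $y$-derivatives and a fixed power of $\rho$. So there is $k_0=k_0(n)$ such that $q_\rho-q=\lim s^{-n-1}w_\rho$ is $O(\rho^{N-k_0})$ in $C^{k-k_0}(U)$. Now let $\rho\to0$.
\end{proof}

\subsection{Analytic cuts}

\begin{proof}[Proof of Theorem \ref{t-2}(iv)]
By Proposition \ref{p-exp}, every free coefficient is analytic. Given an analytic $q$, it suffices to construct near each point of $U$ a solution of the stated form with free coefficient $q$. By part (ii) and its proof, these local solutions patch together, and they agree with any solution having the same data.

Write $P=P^\flat+w$ and $V=(V^0,V^A,V^n)=(w,w_A,w_s)$. Consider the equations $s\p_sV^0=sV^n$ and $s\p_sV^A=s\p_AV^n$, together with \eqref{e-Q} solved for $s\p_sV^n$. They form a system
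\begin{equation}\label{e-Fuchs}
s\p_sV=\Lambda(y)V+\Psi(y,s,V,s\p_yV).
\end{equation}
Here $\Lambda$ and $\Psi$ are holomorphic for $y$ near a closed polydisc $\mathbb D$ of radius at most $1$, and for small values of the other variables. By Lemma \ref{l-jet} we may take $\Psi$ and $\p_V\Psi$ to vanish at $(y,0,0,0)$. Only the last row of $\Lambda$ is nonzero, and its diagonal entry is $n$. So the eigenvalues of $\Lambda$ are $0$ and $n$.

Let $t$ stand for $s^n\log s$, and give $s$ and $t$ the weights $1$ and $n$. We seek $V=\sum_{k\ge1}V_k$, with $V_k$ a polynomial in $(s,t)$, homogeneous of weight $k$, whose coefficients are holomorphic in $y$. On such polynomials $s\p_s$ acts as $k+s^n\p_t$. So \eqref{e-Fuchs} reads
\begin{equation}\label{e-Vk}
(k-\Lambda+s^n\p_t)V_k=\Psi_k,
\end{equation}
where $\Psi_k$ depends only on $V_1,\dots,V_{k-1}$. For $k\le n$ take $V_k$ from the function $P^\sharp+qs^{n+1}$; then \eqref{e-Vk} holds by \eqref{e-sharp}. For $k>n$ the operator in \eqref{e-Vk} is invertible, because $s^n\p_t$ is nilpotent and commutes with $k-\Lambda$. This determines $V$, which is real for real $y$. If $\kappa\equiv0$, then by induction no $V_k$ involves $t$.

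To prove convergence, let $|V_k|(y)$ be the sum of the moduli of all coefficients. In this norm $\|s^n\p_t\|\le k/n\le k/2$. Hence $k|V_k|\le C|\Psi_k|$ for all $k>n$. Let $d(y)$ be the distance to $\p\mathbb D$, and put
$$
\|V_k\|=\sup_{\mathbb D}d^k|V_k|,\qquad c_k=k\|V_k\|,\qquad c(\tau)=\sum_{k\ge1}c_k\tau^k.
$$
These norms are submultiplicative. Cauchy's estimate on discs of radius $d/(k+1)$ gives
$$\|s\p_AV_k\|\le e(k+1)\|V_k\|\le2ec_k,$$
where $s\p_AV_k$ has weight $k+1$. So the series of norms of $s$, $V$ and $s\p_AV$ are majorized by $\tau$, $c(\tau)$ and $2e\tau c(\tau)$. By Cauchy's estimates for $\Psi$, for large $M$ the series $c(\tau)$ is majorized by $\Theta(\tau,c(\tau))$, where
$$
\Theta(\tau,Y)=M(\tau+\tau Y)+\sum_{j\ge2}M^j(\tau+Y+\tau Y)^j.
$$
Since $\Theta(0,0)=\Theta_Y(0,0)=0$, the equation $Y=\Theta(\tau,Y)$ has an analytic solution with $Y(0)=0$. By induction on $k$, $Y$ majorizes $c$. So $\sum V_k$ converges for $y$ in a smaller polydisc and small $(s,t)$.

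Substitute $t=s^n\log s$. Then $V^n=\p_sV^0$. The function $V^A-\p_AV^0$ is independent of $s$ and tends to $0$ with $s$, so it vanishes. Thus $P=P^\flat+V^0$ solves \eqref{e-Q}, and its graph is spacelike for small $s$. The terms of weight $n$ in $P_s$ show that its free coefficient is $q$. Finally, setting $s=0$ in $(k+s^n\p_t)V_k^0=sV^n_{k-1}$ shows that $V^0$ is divisible by $s$.
\end{proof}

\subsection{From $C^{n,1}$ to analytic}

The next lemma extends the necessity of the compatibility condition in \cite{LST} to the optimal regularity.

\begin{lma}\label{l-compat}
If a solution $P$ is locally $C^{n,1}$ up to $s=0$, then $\kappa[f]=0$ almost everywhere.
\end{lma}

\begin{proof}
By Lemma \ref{l-barrier}, $P_s=p_1$ at $s=0$. Expanding \eqref{e-Q} up to $o(s^{n-1})$ and using \eqref{e-rec}, we get $\p_s^kP=k!\,p_k$ at $s=0$ for $k\le n$. The function $E=\p_s^{n-1}(a^{ij}P_{ij})$ is bounded. Differentiating \eqref{e-Q} $n$ times for $s>0$ gives
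$$
-sE_s=nE+\p_s^n\big(b(x,P,DP)\big).
$$
The right side is affine in the derivatives of $P$ of order $n+1$, which are bounded, and its coefficients are continuous up to $s=0$. The coefficient of $\p_s^{n+1}P$ is $n+\p b/\p P_s$, which tends to $0$. Every other derivative of order $n+1$ is a $y$-derivative of a Lipschitz function. So as $s\to0$ it converges weak-$*$ in $L^\infty_{\rm loc}(U)$ to the corresponding derivative of $k!\,p_k$. Hence the right side converges weak-$*$ to $n!\,R_n$. For every test function $\chi$ we obtain
$$
s\frac d{ds}\int\chi E\,dy\longrightarrow(n+1)!\int\chi\,\kappa[f]\,dy.
$$
A nonzero limit would make $\int\chi E\,dy$ unbounded, so the limit is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-3} for odd $n$]
By Lemmas \ref{l-compat} and \ref{l-elliptic}, $f\in W^{n+1,\infty}_{\rm loc}$ solves a linear elliptic equation of order $n+1$ whose coefficients and right side are Lipschitz. Interior regularity \cite{ADN} gives $f\in C^{n+1,\alpha}$, and then $f\in C^\infty$. A smooth solution of an analytic elliptic equation is analytic \cite{Mo}. So $f$ is analytic and $\kappa\equiv0$. By Theorem \ref{t-2}(iv), $P$ is analytic up to $s=0$.
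\end{proof}

\section{Schwarzschild spacetime and other stationary spacetimes}

\subsection{The compatibility condition}

Let $\bar g_0=-s^2dv^2+2\,dv\,ds+\sigma$ be the unphysical Minkowski metric over $\mS^{n-1}$, and let $\kappa_0$ be the corresponding operator. In this section $\nabla$ and $\Div$ refer to $\sigma$.

\begin{lma}\label{l-kappa}
\begin{enumerate}
\item[(i)] Let $\bar g=\bar g_0+O(s^n)$ be smooth and independent of $v$. Suppose its volume element is $\mu=1+\vartheta(y)s^n$ times that of $\bar g_0$. Then $\kappa[f]=\kappa_0[f]-\frac n{n+1}\vartheta$.
\item[(ii)] $\kappa_0[-f]=(-1)^n\kappa_0[f]$.
\item[(iii)] If $n=3$, then $\kappa_0[f]=-\frac1{16}\Delta(\Delta+2)f$.
\end{enumerate}
\end{lma}

\begin{proof}
Let $N$ and $Y$ be the $s$-component and the spherical part of $L^{-1/2}\bar\nabla(v+P)$. By \eqref{e-H},
\begin{equation}\label{e-div}
n(1-H)=(s\p_s-n)(N-1)+s\Div Y+s(N\p_s+Y)\log\mu.
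\end{equation}
For $P=P^{(n)}$ the left side is $(1+O(s))\cQ(P)=-(n+1)\kappa s^n+O(s^{n+1})$.

(i) Keep the polynomial $P^{(n)}$ of $\bar g_0$, and pass to the metric $\bar g$. Then $N$ and $Y$ change by smooth terms which are $O(s^n)$. Since $s\p_s-n$ kills $s^n$, the expression \eqref{e-div} changes by $n\vartheta s^n+O(s^{n+1})$. So the $p_k$ are unchanged, and $\kappa$ changes as stated.

(ii) For $\bar g_0$ we have $\mu=1$ and
$$
L=-(2P_s+s^2P_s^2+|\nabla P|^2),\quad N=L^{-\frac12}(1+s^2P_s),\quad Y=L^{-\frac12}\nabla P.
$$
So replacing $P(y,s)$ by $-P(y,-s)$ replaces $s$ by $-s$ in \eqref{e-div}.

(iii) Put $X=\nabla f$, $h=\frac12\Delta f$ and $S=\nabla^2f-h\sigma$. On $\mS^2$ we have
$$Z:=\Div S=\nabla h+X,\qquad S^2=\tfrac12|S|^2\,\mathrm{Id}.$$
Write $L^{-1/2}=1+\omega_1s+\omega_2s^2+\cdots$ and $Y=X+Y_1s+Y_2s^2+\cdots$. The coefficients of $s$, $s^2$ and $s^3$ in \eqref{e-div} give
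$$
\omega_1=h,\qquad\omega_2+p_1=\Div Y_1,\qquad-4\kappa_0=\Div Y_2.
$$
Here $p_1=-\frac12(1+|X|^2)$ and $\nabla p_1=-(S+h)X$, so $Y_1=hX+\nabla p_1=-SX$. The coefficient of $s$ in $L$ gives $2h=4p_2+2\sigma(X,\nabla p_1)$. Therefore
$$
\omega_2=\tfrac12(1+|X|^2)-\sigma(Z,X)-|S|^2,\qquad p_2=\tfrac12h(1+|X|^2)+\tfrac12S(X,X).
$$
Let $T$ be the vector dual to $e\mapsto(\nabla_eS)(X,X)$. From $Y_2=\omega_2X+h\nabla p_1+\nabla p_2$ we get
\begin{equation}\label{e-Y2}
2Y_2=Z+\big[T+|X|^2Z-2\sigma(Z,X)X\big]+\big[2hSX-|S|^2X\big].
\end{equation}

Let $J$ be the rotation by $\pi/2$, let $\psi=S(X,JX)$, and let $T'$ be dual to $e\mapsto(\nabla_eS)(X,JX)$. Since $SJ=-JS$ is symmetric, $\nabla\psi=T'+2(S+h)SJX$. So $J\nabla\psi$ is the sum of $JT'$ and the second bracket in \eqref{e-Y2}. Take an orthonormal frame with $X=|X|e_1$ and $e_2=Je_1$. Then $Z_1=S_{11;1}+S_{12;2}$ and $Z_2=S_{12;1}-S_{11;2}$. So the first bracket equals
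$$|X|^2(-S_{12;2}\,e_1+S_{12;1}\,e_2)=JT'.$$
Hence $2Y_2=Z+J\nabla\psi$. The last term is divergence free, and so $\Div Y_2=\frac12\Div Z=\frac14\Delta(\Delta+2)f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-1}]
The metric \eqref{e-Sch} is $\bar g_0+2ms^3dv^2$, and it has $\mu=1$. So $\kappa[f]=-\frac1{16}\Delta(\Delta+2)f$. Thus (a) implies (b) by Lemma \ref{l-compat}. If (b) holds, then $f$ is analytic and $\kappa\equiv0$, so (c) follows from Theorem \ref{t-2}(iv). Clearly (c) implies (a). For these solutions $P_{ssss}(\cdot,0)=24q$, so (ii) follows from Theorem \ref{t-2}(ii) and (iv). On the whole sphere, the kernel of $\Delta(\Delta+2)$ is spanned by the spherical harmonics of degrees $0$ and $1$.
\end{proof}

\begin{rem}\label{r-Kerr}
In outgoing Kerr--Schild coordinates $(t,\mathbf x)$ on Kerr--Newman spacetime, put $s=|\mathbf x|^{-1}$ and $v=t-|\mathbf x|$. Then $\bar g=\bar g_0+s^3G\,k\otimes k$, where the function $G$ and the null form $k$ are independent of $v$ and analytic up to $s=0$. Since $k$ is null, $\mu=1$. So the proof above applies without change.
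\end{rem}

\subsection{Even dimensions}

\begin{proof}[Proof of Theorem \ref{t-3} for even $n$]
Let $\xi$ be a nonzero linear function on $\R^n$, restricted to $\mS^{n-1}$, and let $l$ be a large odd integer. The metric
$$
\bar g=-s^2dv^2+2\,dv\,ds+(1+\vartheta s^n)^{\frac2{n-1}}\sigma,\qquad\vartheta=\frac{n+1}n\kappa_0[\xi^l],
$$
is analytic. By Lemma \ref{l-kappa}(i) and (ii), $\kappa[\xi^l]=\kappa[-\xi^l]=0$. Hence $\kappa[f]=0$ for $f=|\xi|^l$, which is $C^{l-1}$ but not smooth.

Apply the construction of \S\ref{ss-smooth} to this $f$, with $q=0$ and with $k,N$ fixed and large in terms of $n$. It uses a number of derivatives of $f$ which depends only on $n,k,N$, so it applies when $l$ is large. It gives a solution $P=\hat P+w_\rho$ with cut $f$. The iteration \eqref{e-ode}, and the equation solved for $sw_{ss}$, give
$$(s\p_s)^j\p_y^I(P-P^\sharp)=O(s^{n+1})\qquad\text{for }j+|I|\le n+1.$$
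Since $\kappa=0$, $P^\sharp$ is a polynomial in $s$ with $C^{n+1}$ coefficients. So $P$ is $C^{n,1}$ up to $s=0$, while its cut is not analytic.
\end{proof}

\subsection{Applications}

Theorem \ref{t-1} removes the hypothesis on the cut from the geometric results of \cite{LST}, and turns their criterion for fourth order decay into a rigidity statement. Let $\mathring A$ be the traceless second fundamental form.

\begin{cor}
Let $\Sigma$ be the graph of a solution over $\mS^2$ in Schwarzschild spacetime which is $C^{3,1}$ up to $s=0$.
\begin{enumerate}
\item[(i)] $|\mathring A|=O(s^3)$, and $\Sigma$ is asymptotically hyperbolic in the sense of Chru\'sciel and Herzlich.
\item[(ii)] If $m>0$ and $|\mathring A|=O(s^4)$, then near $\cI$ the hypersurface $\Sigma$ is spherically symmetric and totally umbilic.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{t-1}, $P$ is smooth up to $s=0$ and $f=a_0+\mathbf a\cdot y$. For such solutions, (i) is proved in \cite[Theorems 1.2(a) and 3.5]{LST}. Under the hypotheses of (ii), \cite[Theorem 1.2(b)]{LST} says that $f$ is constant and $P_{ssss}(\cdot,0)=-\frac92m$. By \cite[\S3.1]{LST}, the spherically symmetric solutions with this cut depend on a constant $c$. They satisfy $P_{ssss}(0)=6c-\frac92m$, and their scalar curvature $-6+|\mathring A|^2$ equals $-6+6c^2s^6$. By Theorem \ref{t-1}(ii), $P$ is the one with $c=0$.
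\end{proof}

\end{document}
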